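\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\LQ}{\mathcal{L}Q}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Flow}{\mathrm{Flow}}
\newcommand{\unit}{\mathbf{1}}
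\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator*{\colim}{colim}

\title{The spectral Viterbo isomorphism by adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blakey proved that the canonical MU-Floer homotopy type of a cotangent bundle is a Thom spectrum over the free loop space of the base, and that the framed Floer homotopy type is the suspension spectrum of that loop space. We give a single short proof of both results, for every closed base. The Floer flow category is a local system of spectra on the loop space. Half-cylinders with boundary on the zero section map it to the constant local system, and both equivalences are images of this map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Throughout, $Q$ is a closed smooth $n$-manifold, which need not be orientable or spin, and $\LQ$ is its free loop space. Viterbo's theorem gives isomorphisms
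\begin{equation}\label{eq:classical}
SH^{-*}(T^*Q;\bZ)\cong H_*(\LQ;\eta),\qquad SH^{-*}(T^*Q;\eta^{-1})\cong H_*(\LQ;\bZ),
\end{equation}
where $\eta$ is a rank one local system placed in degree $-n$. The first proofs are in \cite{Vit96,SW06,AS06}. Kragh \cite{Kra18} discovered the need for a twist, and the general statement is due to Abouzaid \cite{Abo14}.

Symplectic cohomology of $T^*Q$ has two natural homotopical refinements. The stable complex structures on the Floer moduli spaces define an MU-module $\fF^{\MU}$. The horizontal Lagrangian distribution $\Lambda\subset T(T^*Q)$ frames these moduli spaces and defines a spectrum $\fF^{\bS,\Lambda}$. Cases of the framed Viterbo isomorphism were proved in \cite{Coh10,CK23}. Blakey and Porcelli \cite{BP26} showed that $\fF^{\MU}$ need not be the base change of any spectrum, and asked for its description in terms of $\LQ$.

Blakey \cite{Bla26} computed both refinements in general. His proof builds twisted Morse flow categories on finite-dimensional approximations of $\LQ$, and maps to them using hybrid moduli spaces. It checks compatibility with two directed systems, once for each tangential structure. In the complex case it works over an auxiliary ring spectrum, that of spherical complex bordism, and then descends to MU. The proof below has none of these steps.

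\subsection{Main results}

\begin{notation}
If $\Phi$ is a local system of $R$-modules on a space $X$, its Thom spectrum is $X^\Phi=\colim_X\Phi$. The homology of a module $K$ over $R=\bS$ or $\MU$ means $\pi_*(H\bZ\otimes_RK)$.
\end{notation}

We reprove the two theorems of \cite{Bla26}.

\begin{thm}\label{thm:MU}
There is a local system $\Phi=\Sigma^{-n}\cV\otimes\epsilon$ of $\MU$-modules on $\LQ$, with fibres equivalent to $\Sigma^{-n}\MU$ and given explicitly by \eqref{eq:Phi}, such that
\begin{equation}
\fF^{\MU}\simeq(\LQ)^{\Phi}\quad\text{in }\Mod_{\MU}.
\end{equation}
On homology this gives the first isomorphism in \eqref{eq:classical}.
\end{thm}

\begin{thm}\label{thm:S}
There is an equivalence of spectra $\fF^{\bS,\Lambda}\simeq\Sigma^\infty_+\LQ$. On homology it gives the second isomorphism in \eqref{eq:classical}.
\end{thm}

\subsection{Methods}
A Floer cylinder is a path of loops. Remembering these paths turns the Floer flow categories into a local system of spectra $F$ on $\LQ$. Both $\fF^{\bS,\Lambda}$ and $\fF^{\MU}$ are obtained from $F$ by colimit-preserving functors, the first being $\colim_{\LQ}$. The moduli spaces of half-cylinders with boundary on the zero section, with no incidence condition, define a map $\fF^{\bS,\Lambda}\to\bS$. Its adjoint is a map from $F$ to the constant local system. Applying the two functors gives the two Viterbo maps, and it remains to compute them on homology.

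We take three things from the literature:
\begin{enumerate}
\item the identification of flow categories with twisted presheaves, due to Hedenlund and Oldervoll \cite{HO26} (Theorem \ref{thm:HO});
\item the standard foundations for Floer moduli spaces, namely smooth corners, gluing of index bundles and the index formula (Subsections \ref{sub:CR}, \ref{sub:moduli} and Lemma \ref{lem:bound});
\item Abouzaid's homological theorem (Theorem \ref{thm:Abo}).
\end{enumerate}
All three are also inputs to \cite{Bla26}. We use the naturality of (1), whereas \cite{Bla26} uses individual cases of it. No result of \cite{Bla26} is used.

The half-cylinders go back to Cieliebak and Latschev \cite{CL09}, and the introduction of \cite{Abo14} already suggests that corner structures should make Morse theory avoidable. The index-theoretic local system is Blakey's. Floer theory with derived or spectral local coefficients is developed in \cite{BDHO24,PS25}, and \cite{BDHO24} proves a Viterbo isomorphism with differential graded coefficients. That a Morse flow category represents the constant local system is observed in \cite{HO26}. Our proof of Proposition \ref{prop:compare} first shows that two constructions differ by a universal factor and then evaluates the factor; a strategy of this kind appears in \cite{BP26}.

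\section{Flow categories}

\subsection{Structured flow categories}
We use flow categories, bimodules and flow simplices as in \cite{AB24,HO26}. For a flow category $\bY$, the bundles $T\bY(y,z)\oplus\bR$ are additive under composition. They therefore define a functor from $\bY$ to $B(\bZ\times\mathrm{BO})\simeq\mathrm{U/O}$. Given an $\infty$-category $\cC$ with a functor to $\mathrm{U/O}$, a \emph{$\cC$-structure} on $\bY$ is a lift of this functor to $\cC$. The same definition applies to flow simplices. (The functor called $\mu$ in \cite{HO26} is the negative of our $\cC\to\mathrm{U/O}$.)

\begin{thm}[\cite{HO26}]\label{thm:HO}\leavevmode
\begin{enumerate}
\item There is a presentable stable $\infty$-category $\Flow^\cC$ whose objects, morphisms and commuting triangles are represented by $\cC$-structured flow categories, bimodules and flow $2$-simplices. Disjoint unions are sums, cones of bimodules are cofibres, and a flow category is the filtered colimit of its finite subcategories.
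\item A functor $f:\cC\to\cC'$ over $\mathrm{U/O}$ induces a colimit-preserving functor $f_!:\Flow^\cC\to\Flow^{\cC'}$. It keeps the manifolds and composes their structures with $f$.
\item Naturally in $\cC$, the category $\Flow^\cC$ is equivalent to that of twisted presheaves of spectra on $\cC$. For a space $X$ with the constant map to $\mathrm{U/O}$, this is the category $\Sp^X$ of local systems of spectra, and $f_!$ is left Kan extension. For $\cC=B(\BU)$, which gives complex-oriented flow categories, it is $\Mod_\MU$.
\end{enumerate}
\end{thm}

Concretely, an object of $\Flow^X$ is a framed flow category $\bY$ with a point $q_y\in X$ for each object $y$ and a path from $q_y$ to $q_z$ for each point of $\bY(y,z)$. The paths vary continuously and concatenate under composition. The framings have the form $T\bY(y,z)+\bR+W_z\cong W_y$ for virtual vector spaces $W_y$, and we write $|y|$ for the rank of $W_y$.

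Let $\unit_q$ be the flow category with one object, placed at $q$, and $W=0$. These are the representable local systems, so they generate $\Sp^X$ freely under colimits and shifts. Hence every colimit-preserving functor $G:\Sp^X\to\Mod_R$ has the form
\begin{equation}\label{eq:Morita}
G(E)\simeq\colim_X(E\otimes\Phi),\qquad\Phi_q=G(\unit_q).
\end{equation}
In particular $G$ sends the constant local system $\bS_X$ to $X^\Phi$.

Let $p:X\to\mathrm{pt}$. An \emph{augmentation} of $\bY\in\Flow^X$ is a framed bimodule $\bU:p_!\bY\to\unit$. It consists of compact manifolds $\bU(y)$ with $T\bU(y)\cong W_y$, whose faces are the products $\bY(y,z)\times\bU(z)$. Since $p_!$ is left adjoint to $p^*$, an augmentation has an adjoint
\begin{equation}
\alpha_\bU:\bY\to p^*\bS=\bS_X.
\end{equation}

\subsection{Homology}
For a local system $L$ of abelian groups on $X$, put $H_*(\bY;L)=\pi_*\colim_X(\bY\otimes HL)$. Thus $H_*(\bS_X;L)=H_*(X;L)$. Write $\mathfrak o(W)$ for the orientation line of $W$.

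\begin{lem}\label{lem:chains}
The groups $H_*(\bY;L)$ are the homology of the complex
\begin{equation}
C_k(\bY;L)=\bigoplus_{|y|=k}\mathfrak o(W_y)\otimes L_{q_y}.
\end{equation}
The differential counts the zero-dimensional morphism spaces, with signs given by the framings and parallel transport along the paths. Bimodules act by the analogous count.
\end{lem}

\begin{proof}
Filter $\bY$ by the subcategories of objects with $|y|\le k$. For dimension reasons, bimodules preserve this filtration. By Theorem \ref{thm:HO}(1), the $k$-th quotient is the sum of the objects $S^{W_y}\otimes\unit_{q_y}$ with $|y|=k$. The functor $\colim_X(-\otimes HL)$ sends it to $\Sigma^kHC_k(\bY;L)$. The maps between quotients induced by attaching maps and by bimodules are represented by their zero-dimensional parts. A framed point labelled by a path acts by its sign and by parallel transport. The argument that computes cellular homology now applies.
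\end{proof}

Let $X$ be a CW complex with skeleta $X^{(k)}$, and let $\bU$ be an augmentation of $\bY$. For each $v\in\bU(y)$, choose a path from $q_y$ to a point $e(v)\in X^{(|y|)}$, continuously in $v$ and given by concatenation on each face $\bY(y,z)\times\bU(z)$.

Such paths exist by induction on $|y|$. They are already prescribed on $\partial\bU(y)$, where $e$ takes values in $X^{(|y|-1)}$. They extend over $\bU(y)$ because the space of paths starting at $q_y$ is contractible. Cellular approximation relative to the boundary then moves $e$ into $X^{(|y|)}$.

The paths trivialize $e^*L$, so pushing forward the relative fundamental classes of the $\bU(y)$ defines
\begin{equation}
\chi_\bU:C_k(\bY;L)\to H_k(X^{(k)},X^{(k-1)};L).
\end{equation}
This is a chain map to the cellular complex of $X$. Indeed, a face $\bY(y,z)\times\bU(z)$ with $|z|<k-1$ maps into $X^{(k-2)}$, and the other faces give the differential of $y$.

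\begin{lem}\label{lem:natural}
Let $\bN:\bY\to\bY'$ be a morphism in $\Flow^X$, and let $\bU,\bU'$ be augmentations with $\bU\simeq\bU'\circ p_!\bN$. For any choices of paths, $\chi_\bU=\chi_{\bU'}\circ\bN_*$ on homology. In particular, on homology $\chi_\bU$ depends only on the homotopy class of $\bU$.
\end{lem}

\begin{proof}
The homotopy is represented by a framed $2$-simplex. This consists of manifolds $\bB(y)$ of dimension $|y|+1$, with faces $\bU(y)$, $\bN(y,y')\times\bU'(y')$ and $\bY(y,z)\times\bB(z)$. By the same induction, extend the paths over $\bB(y)$ with endpoints in $X^{(|y|+1)}$. The boundary maps into $X^{(|y|)}$, and the relative fundamental classes of the $\bB(y)$ form a chain homotopy. For the last claim take $\bN$ to be the identity.
\end{proof}

\begin{prop}\label{prop:compare}
For each $k\ge0$ and each prime field $\Bbbk$ there is a constant $d\in\Bbbk^\times$ with the following property. For all $X,\bY,\bU$ as above and every local system $L$ with fibre $\bZ$,
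\begin{equation}
\chi_\bU=d\cdot(\alpha_\bU)_*:H_k(\bY;L\otimes\Bbbk)\to H_k(X;L\otimes\Bbbk).
\end{equation}
\end{prop}

\begin{proof}
Represent $\bS_X$ by a flow category, and the counit $p_!\bS_X\to\bS$ by an augmentation $\tau_X$. Then $\theta_X=\chi_{\tau_X}$ is an endomorphism of $H_k(X;L\otimes\Bbbk)$. Since $\bU\simeq\tau_X\circ p_!\alpha_\bU$, Lemma \ref{lem:natural} gives
\begin{equation}\label{eq:theta}
\chi_\bU=\theta_X\circ(\alpha_\bU)_*.
\end{equation}

The endomorphism $\theta$ is natural. To see this, let $f:X\to X'$ be cellular, and regard $\tau_X$ as an augmentation of $f_!\bS_X$. Composing its paths with $f$ shows that its map $\chi$ is $f_*\theta_X$. Its adjoint is the counit $f_!\bS_X\to\bS_{X'}$, which induces $f_*$ on homology. So \eqref{eq:theta}, applied over $X'$, gives $f_*\theta_X=\theta_{X'}f_*$.

Suppose first that $L=\bZ$ and $k\ge1$. On $H_k(S^k;\Bbbk)$, the map $\theta$ is a scalar $d$. The maps $X^{(k)}\to S^k$ that collapse the complement of one $k$-cell are jointly injective on $H_k$, so $\theta=d$ on $H_k(X^{(k)};\Bbbk)$. This group surjects onto $H_k(X;\Bbbk)$, so $\theta_X=d$. For $k=0$, use instead that points generate $H_0$.

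For general $L$, the system $L\otimes\bF_2$ is constant. If $2$ is invertible in $\Bbbk$, take a double cover $\widetilde X\to X$ trivializing $L$. The transfer shows that $H_k(\widetilde X;\Bbbk)\to H_k(X;L\otimes\Bbbk)$ is onto. So $\theta_X=d$ in all cases.

By \eqref{eq:theta}, one example with $\chi_\bU\ne0$ shows that $d\ne0$. For $k=0$, take $X$ and $\bU$ to be points. For $k\ge1$, let $X=D^k/\partial D^k$. Let $\bY$ have an object $a$ of degree $k$ at the centre and an object $b$ of degree $0$ at the collapsed boundary. Put
\begin{equation}
\bY(a,b)=\partial D^k,\qquad\bU(a)=D^k,\qquad\bU(b)=\mathrm{pt},
\end{equation}
with the framings induced from $\bR^k$ and with radial paths. Then $a$ is a cycle and $e:\bU(a)\to X$ is the quotient map. Hence $\chi_\bU(a)$ is a fundamental class.
\end{proof}

\section{Free loop spaces}

\subsection{Cauchy--Riemann operators}\label{sub:CR}
We model $\LQ$ by a topological category $\cA$. An object is a pair $a=(\gamma,A)$, where $\gamma$ is a smooth loop in $T^*Q$ and $A$ is a non-degenerate asymptotic operator on $\gamma^*T(T^*Q)$. A morphism $a\to b$ is a map $u:[0,T]\times S^1\to T^*Q$ with a real Cauchy--Riemann operator $D$ on $u^*T(T^*Q)$. Near $s=T$ and $s=0$, we require $(u,D)$ to be translation invariant and given by $a$ and $b$ respectively. A compatible complex structure on the bundle is part of the data of each operator. Composition is concatenation.

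Form $\cA^+$ by adjoining an object $*$ whose only outgoing morphism is the identity. A morphism $a\to*$, called a \emph{cap}, is a pair $(u,D)$ as above, except that at $s=0$ the loop is unconstrained and $D$ has the Lagrangian boundary condition $\Lambda$.

After attaching cylindrical ends, all these operators are Fredholm. Linear gluing makes their index bundles coherently additive, so it defines a functor
\begin{equation}
\ind:\cA^+\to B(\bZ\times\mathrm{BO})\simeq\mathrm{U/O};
\end{equation}
cf.\ \cite[Section 7]{Lar21}, \cite{PS24} and the appendix of \cite{HO26}. Choose a cap for each object $a$. Let $W_a$ be its index, a virtual vector space, and let $|a|$ be the rank of $W_a$.

Put $w(\gamma)=0$ if $\gamma^*\Lambda$ is orientable, and $w(\gamma)=-1$ otherwise. Let $\cA^\bC\subset\cA$ be the subcategory in which all operators are complex linear and all objects satisfy $|(\gamma,B)|=n+w(\gamma)$.

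\begin{lem}\label{lem:A}
The object $*$ is terminal in $\cA^+$, and the functors $\cA^\bC\to\cA\to\LQ$ are equivalences of $\infty$-categories.
\end{lem}

\begin{proof}
For fixed $u$ and fixed ends, the operators form a contractible space, in the real and in the complex linear case. So the morphism spaces of $\cA$ and $\cA^\bC$ are equivalent to path spaces of $\mathcal LT^*Q\simeq\LQ$. The space of caps of $(\gamma,A)$ is equivalent to the space of paths of loops with one end fixed at $\gamma$, which is contractible.

It remains to find an object of $\cA^\bC$ over each $\gamma$. In a unitary trivialization, take $B=i\partial_t+\operatorname{diag}(c_1,\dots,c_n)$ with $c_j\in\bR\setminus2\pi\bZ$. Gluing a complex linear operator on the plane to a cap gives an operator on the disc, whose index is $n$ plus the Maslov index of $\gamma^*\Lambda$. Hence $|(\gamma,B)|\equiv n+w(\gamma)$ modulo $2$. Moving $c_1$ across a point of $2\pi\bZ$ changes this index by $2$, so the value $n+w(\gamma)$ is attained.
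\end{proof}

\subsection{The MU-local system}
Lemma \ref{lem:A} lifts $\ind$ in two ways.

First, the terminal object gives a null-homotopy of $\ind$ on all of $\cA^+$. For a morphism $D:a\to b$, this is the isomorphism $\ind D+W_b\cong W_a$ obtained by gluing $D$ to the cap of $b$ and deforming the result to the cap of $a$. We use this null-homotopy to identify
\begin{equation}\label{eq:ident}
\Flow^\cA\simeq\Flow^{\LQ}\simeq\Sp^{\LQ}.
\end{equation}

Second, the morphisms of $\cA^\bC$ have complex index bundles. Their rank is zero, because $w$ is locally constant. This gives a functor $c:\cA\simeq\cA^\bC\to B(\BU)$ over $\mathrm{U/O}$. To match the usual grading, we shift the lift by $w$ on each component. Thus $c_!$ sends the one-object flow category at $b=(\gamma,B)\in\cA^\bC$ to $\Sigma^{w(\gamma)}\MU$.

Under \eqref{eq:ident}, that same flow category is $S^{W_b}\otimes\unit_\gamma$. By \eqref{eq:Morita}, the functor $c_!:\Sp^{\LQ}\to\Mod_\MU$ is therefore $\colim_{\LQ}(-\otimes\Phi)$, where $\Phi_\gamma=c_!\unit_\gamma$ is given by
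\begin{equation}\label{eq:Phi}
\Phi=\Sigma^{-n}\cV\otimes\epsilon,\qquad\cV_\gamma=S^{\bR^n-W_b}\otimes\MU,\qquad\epsilon_\gamma=\Sigma^{w(\gamma)}\MU.
\end{equation}
Transport along a morphism $D:b\to b'$ of $\cA^\bC$ is given by $\ind D+W_{b'}\cong W_b$ and the Thom isomorphism of the complex virtual space $\ind D$. Since $|b|=n+w(\gamma)$, each fibre of $\Phi$ is equivalent to $\Sigma^{-n}\MU$.

\begin{rem}
Blakey uses the same transport rule, applied to the index of the opposite half-cylinder, with a complex linear negative end and boundary condition $\Lambda$. Gluing his operator to a cap gives an operator on an annulus over $\gamma$, with boundary condition $\Lambda$ on both circles. Through a contractible space of choices, it deforms to $\partial_s+i\nabla_t+i$ on $\gamma^*\Lambda\otimes\bC$ over $[0,1]\times S^1$. This operator has index zero, and expanding in eigenfunctions of $i\nabla_t$ shows that it is injective. So his index is $-W_b$, and his local system is \eqref{eq:Phi} once it is placed in degree $-n$.
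\end{rem}

\section{Cotangent bundles}

\subsection{Moduli spaces}\label{sub:moduli}
Choose regular Floer data $(H^\ell,J^\ell)$, linear at infinity, whose slopes increase to infinity and are not lengths of closed geodesics. Each $H^\ell$ has finitely many $1$-periodic orbits. With the input orbit $x$ always at $s=+\infty$, consider the compactified moduli spaces
\begin{enumerate}
\item $\bF_\ell(x,y)$ of Floer cylinders, modulo translation;
\item $\fc_\ell(x,y)$ of continuation cylinders from $H^\ell$ to $H^{\ell+1}$;
\item $\bU_\ell(x)$ of Floer half-cylinders $[0,\infty)\times S^1\to T^*Q$ with boundary on the zero section;
\item $\bB_\ell(x)$ of such half-cylinders for a one-parameter family of data, running from the data of $\bU_\ell$ to the broken pair formed by the data of $\fc_\ell$ and $\bU_{\ell+1}$.
\end{enumerate}
The data for (3) and (4) are those of \cite[Chapter 4]{Abo14}.

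We assume the usual foundations for these spaces, from the gluing theory of \cite[Sections 6 and 7]{Lar21} and \cite{PS24}, as does \cite{Bla26}. For generic data, they are compact manifolds with corners, whose faces come from breaking and from the ends of the parameter interval. Up to the translation or parameter direction, their tangent bundles are the index bundles of the linearized operators, compatibly with gluing.

Along the zero section, $\Lambda$ is the tangent bundle of the zero section. So the linearization at a half-cylinder is a cap. In the language of Section 2, the foundations therefore say the following. The $\bF_\ell$ are $\cA$-structured flow categories and the $\fc_\ell$ are $\cA$-structured bimodules. Each $\bU_\ell$ is an $\cA^+$-structured bimodule from $\bF_\ell$ to the one-object flow category at $*$. Each $\bB_\ell$ is an $\cA^+$-structured $2$-simplex witnessing
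\begin{equation}\label{eq:triangle}
\bU_\ell\simeq\bU_{\ell+1}\circ\fc_\ell.
\end{equation}
In particular $\dim\bU_\ell(x)=|x|$. In terms of the cohomological degree of \cite{Abo14}, $|x|=n-\deg(x)$.

\subsection{The two Floer homotopy types}
Using \eqref{eq:ident}, put
\begin{equation}
F=\colim_\ell\bF_\ell\in\Sp^{\LQ}.
\end{equation}
The framing of $p_!\bF_\ell$ is the isomorphism $T\bF_\ell(x,y)+\bR+W_y\cong W_x$ given by gluing caps. This is the standard framing associated with $\Lambda$.

To describe $c_!\bF_\ell$, choose for each orbit $x$ a morphism $x\to b_x$ over the constant path, with $b_x\in\cA^\bC$. Let $V_x$ be its index shifted by $w(x)$, so that $V_x$ has rank $|x|-n=-\deg(x)$. Deforming the composite $x\to y\to b_y$ to a composite $x\to b_x\to b_y$ whose second morphism is complex linear gives
\begin{equation}
T\bF_\ell(x,y)+\bR+V_y\cong I(x,y)+V_x,
\end{equation}
with $I(x,y)$ complex. This is the canonical complex orientation \cite{AB24,BP26}. (In \cite{Bla26} one first adds an operator on a trivial bundle that does not depend on the cylinder. This only stabilizes $I(x,y)$ by a trivial bundle.)

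The same descriptions apply to $\fc_\ell$. As $p_!$ and $c_!$ preserve colimits, we obtain
\begin{equation}\label{eq:two}
\fF^{\bS,\Lambda}=p_!F=\colim_{\LQ}F,\qquad\fF^\MU=c_!F\simeq\colim_{\LQ}(F\otimes\Phi).
\end{equation}

\subsection{Homological input}
Let $L$ be a local system on $\LQ$ with fibre $\bZ$. Abouzaid's map $\mathsf V_\ell$ is defined as follows. Sampling the boundary loop of a half-cylinder gives a map $\mathrm{ev}$ from $\bU_\ell(x)$ to a finite-dimensional manifold $N$ of broken geodesics. The composite of $\mathrm{ev}$ with the natural map $N\to\LQ$ is homotopic to the boundary evaluation. Take a generic Morse function on $N$ whose gradient points outwards. For each critical point of index $|x|$, count the points that $\mathrm{ev}$ sends to its stable manifold. This gives a chain map to the Morse complex of $N$, and hence a map $\mathsf V_\ell$ to $H_*(\LQ;L)$.

\begin{thm}[{\cite[Lemma 4.3.1 and Chapters 4--6]{Abo14}}]\label{thm:Abo}\leavevmode
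\begin{enumerate}
\item The orientation lines of Cauchy--Riemann operators on the disc with boundary condition $\gamma^*TQ$ form a local system on $\LQ$. Up to degree, it is $\eta$.
\item The maps $\mathsf V_\ell$, with signs determined by {\rm(1)}, induce an isomorphism
\[
SH^{-*}(T^*Q;\eta^{-1}\otimes L)\cong H_*(\LQ;L).
\]
\end{enumerate}
\end{thm}

The usual orientation line of an orbit $x$ is that of an operator on the plane asymptotic to $x$. Gluing this operator to a cap gives an operator on the disc. So (1) and the associativity of gluing identify $C_*(\bF_\ell;L)$ with the Floer complex $CF^{-*}(H^\ell;\eta^{-1}\otimes L)$, compatibly with continuation maps. In particular,
\begin{equation}\label{eq:SH}
H_*(F;L)\cong SH^{-*}(T^*Q;\eta^{-1}\otimes L).
\end{equation}

\begin{lem}\label{lem:bound}
There is a constant $C$, independent of $\ell$ and $L$, such that $H_k(\bF_\ell;L)=0$ for $k<-C$.
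\end{lem}

\begin{proof}
Floer homology depends only on the slope. So we may compute it with a small perturbation of a convex radial Hamiltonian which, on a region containing all its $1$-periodic orbits, is a multiple of the kinetic energy plus a constant. Every orbit $x$ then lies near the lift of a closed geodesic, possibly constant. By the Morse index theorem \cite{Dui76,Web02}, $|x|$ differs from the Morse index of that geodesic by an amount bounded in terms of $n$. Morse indices are non-negative.
\end{proof}

\section{Spectral Viterbo isomorphism}

\subsection{The Viterbo map}
Push $\bU_\ell$ and $\bB_\ell$ forward along $\cA^+\to\mathrm{pt}$, using the null-homotopy of $\ind$. Then $\bU_\ell$ is an augmentation of $\bF_\ell$, and \eqref{eq:triangle} says that these augmentations are compatible with continuation. Their adjoints therefore assemble to a map
\begin{equation}
\alpha:F\to\bS_{\LQ}.
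\end{equation}

\begin{thm}\label{thm:general}
Let $R$ be $\bS$ or $\MU$, and let $\Psi$ be a local system of $R$-modules on $\LQ$ with fibres equivalent to $\Sigma^mR$. Then $\alpha$ induces an equivalence of $R$-modules
\begin{equation}\label{eq:general}
\colim_{\LQ}(F\otimes\Psi)\to(\LQ)^\Psi.
\end{equation}
\end{thm}

\begin{proof}
After a shift, assume $m=0$. Put $L=\pi_0\Psi$, so that $H\bZ\otimes_R\Psi\simeq HL$. Fix a CW model of $\LQ$.

We first check that $\chi_{\bU_\ell}=\mathsf V_\ell$ on homology. By transversality, $\mathrm{ev}(\bU_\ell(x))$ misses the stable manifolds of critical points of index greater than $|x|$. The negative gradient flow therefore carries it into the handles of $N$ of index at most $|x|$. Homotope $N\to\LQ$ so that it sends handles of index at most $k$ into the $k$-skeleton. Each half-cylinder is a path of loops from $x$ to its boundary loop. Extended by these homotopies, the half-cylinders are a valid choice of paths for $\chi_{\bU_\ell}$. The coefficient of a handle in the resulting relative cycle is its intersection number with the stable manifold of that handle. This is the count that defines $\mathsf V_\ell$.

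By Theorem \ref{thm:Abo}(2), the maps $\chi_{\bU_\ell}$ induce an isomorphism $H_*(F;L)\to H_*(\LQ;L)$. They come from chain maps of free complexes. By universal coefficients, they also induce an isomorphism with coefficients in $L\otimes\Bbbk$, for every prime field $\Bbbk$. By Proposition \ref{prop:compare}, so does $\alpha$.

Let $K$ be the cofibre of \eqref{eq:general}. We have shown that $H\bZ\otimes_RK$ vanishes rationally and modulo every prime, so it is zero.

The Hurewicz theorem says that the lowest non-zero homotopy group of a bounded below $R$-module is also its lowest non-zero homology group. Each $\colim_{\LQ}(\bF_\ell\otimes\Psi)$ is a finite $R$-module with homology $H_*(\bF_\ell;L)$. By Lemma \ref{lem:bound}, its homotopy groups vanish below degree $-C$. The same holds for the colimit over $\ell$, and $(\LQ)^\Psi$ is connective. So $K$ is bounded below with zero homology, and $K\simeq0$.
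\end{proof}

\subsection{The complex-oriented and framed cases}

\begin{proof}[Proof of Theorem \ref{thm:MU}]
Apply Theorem \ref{thm:general} with $R=\MU$ and $\Psi=\Phi$. By \eqref{eq:two}, this gives $\fF^\MU\simeq(\LQ)^\Phi$.

For the homological statement, \eqref{eq:Phi} shows that $\pi_{-n}\Phi$ is the local system of orientation lines of the $W_b$, transported using complex orientations. Gluing a complex linear operator on the plane to the cap of $b$ does not change this line. It produces an operator on the disc with boundary condition $\gamma^*\Lambda$. By Theorem \ref{thm:Abo}(1), the system $\pi_{-n}\Phi$ in degree $-n$ is thus $\eta$. So $(\LQ)^\Phi$ has homology $H_*(\LQ;\eta)$, and by \eqref{eq:SH} the module $\fF^\MU$ has homology $SH^{-*}(T^*Q;\bZ)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S}]
Apply Theorem \ref{thm:general} with $R=\bS$ and $\Psi=\bS_{\LQ}$. By \eqref{eq:two}, this gives $\fF^{\bS,\Lambda}\simeq\Sigma^\infty_+\LQ$. The homological statement follows from \eqref{eq:SH} with $L=\bZ$.
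\end{proof}

\end{document}
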